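\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Oh}{\mathcal{O}}

\allowdisplaybreaks

\title{A short proof of the central limit theorem for\\ additive functionals of $d$-ary increasing trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An additive tree functional is obtained by summing a toll function over all fringe subtrees. Ralaivaosaona and Wagner showed that such functionals are asymptotically normal on random $d$-ary increasing trees if the toll function is bounded and decays on average. We give a short, self-contained proof of their theorem, including the explicit constants. One linear recurrence is solved by telescoping and applied three times: to the mean, to the second moment, and to the distance between the characteristic function and a Gaussian one. The decay condition turns out to be needed only for the error term of the mean.
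\end{abstract}

\section{Introduction}\label{sec:intro}

The subject of this paper is the distribution of \emph{additive} functionals of rooted trees. These are defined from a real \emph{toll function} $f$ by
\begin{equation}\label{eq:additive}
F(T)=\sum_{j}F(B_j)+f(T),
\end{equation}
where the $B_j$ are the root branches of $T$. Equivalently, $F(T)$ is the sum of $f$ over the fringe subtrees of $T$, each of which consists of a vertex and its descendants. Typical examples are
\begin{itemize}
\item the number of leaves, or of fringe subtrees with any given property,
\item the logarithm of the number of automorphisms,
\item the logarithm of one plus the number of subtrees that contain the root.
\end{itemize}

Fix an integer $d\ge2$. In a \emph{$d$-ary increasing tree} of order $n$, each vertex has $d$ distinguishable positions for children, and the vertices are labelled $1,\dots,n$ so that every child has a larger label than its parent. Subtrees are always relabelled in an order-preserving way. A tree of order $j$ has $(d-1)j+1$ free positions, so the number of trees of order $n$ is
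$$Y_n=\prod_{j=1}^{n-1}((d-1)j+1).$$

For $d=2$, general central limit theorems were obtained with Stein's method by Devroye \cite{devroye} and by Holmgren and Janson \cite{hj}. Fuchs \cite{fuchs} used moments to study the number of fringe subtrees of a given size for all $d$. The theorem for general toll functions and all $d$ is due to Ralaivaosaona and Wagner \cite[Theorem~1]{rw}; see \cite{rw-full} for the full version. They derive differential equations for all moments from Fa\`a di Bruno's formula, apply singularity analysis when $f$ has finite support, and reach general $f$ by truncation. For the much wider class of split trees, the recent paper \cite{hij} gives first moments and laws of large numbers, and leaves normality as a conjecture.

We give a proof of the theorem of Ralaivaosaona and Wagner that needs no moment beyond the second, no singularity analysis and no truncation. The only limit theorem used is L\'evy's continuity theorem.

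The ingredients have a history. Pittel \cite{pittel} put forward the principle that a nearly linear mean and variance should imply normality, because the Gaussian characteristic function then almost satisfies the recurrence. The contraction method of Neininger and R\"uschendorf \cite{nr} gives general theorems of this kind in the Zolotarev metric. It was extended to tolls that depend on the subproblems, as ours do, by Neininger \cite{neininger} and by Neininger and Straub \cite{ns}. These works are the closest to our Section~\ref{sec:clt}. In particular, a dependent toll is handled by subtracting a quadratic Taylor polynomial in \cite[Lemma~2.1]{neininger}. Transferring all moment estimates through one recurrence, after centring by a linear function, is also standard \cite{hn,fk}. Our contribution is to show how little of this machinery the theorem requires. Boundedness of $f$ forces a linear variance by a two-line argument. The error in the characteristic function at a fixed argument then obeys the recurrence for the mean, as an inequality, so that no probability metric or limit equation is needed.

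\section{The general central limit theorem}

Let $T_n$ be a uniformly random $d$-ary increasing tree of order $n$. The hypotheses in \cite{rw} are
\begin{itemize}
\item[(C1)] $f$ is bounded,
\item[(C2)] $\sum_{k\ge1}\E|f(T_k)|/k<\infty$ and $\E|f(T_n)|\to0$.
\end{itemize}
We prove the theorem in the following slightly stronger form. Sums over $T$ or $T'$ run over all nonempty $d$-ary increasing trees.

\begin{theo}\label{thm:main}
Suppose that $f$ satisfies (C1). Then
$$\E F(T_n)=\mu n+\frac{\mu}{d-1}+\Oh(1),\qquad \Var F(T_n)=\sigma^2n+\Oh(\sqrt n).$$
If $\E f(T_n)\to0$, and in particular if (C2) holds, the error term of the mean is $o(1)$. The constants are given by the absolutely convergent series
\begin{equation}\label{eq:mu}
\mu=(d-1)\sum_T\frac{f(T)}{\prod_{j=1}^{|T|}((d-1)j+d)}
\end{equation}
and
\begin{equation}\label{eq:sigma}
\begin{split}
\sigma^2={}&-\frac{\mu^2}{d-1}-(d-1)\sum_T\frac{f(T)^2-2f(T)(F(T)-\mu|T|)}{\prod_{j=1}^{|T|}((d-1)j+d)}\\
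&+d\sum_T\sum_{T'}\frac{(d-1)^{1-|T|-|T'|}f(T)f(T')}{(|T|-1)!\,(|T'|-1)!}\int_0^1\phi_{|T|}(x)\phi_{|T'|}(x)\,dx,
\end{split}
\end{equation}
where
$$\phi_k(x)=\frac1{1-x}\int_x^1(1-w)^{d/(d-1)}w^{k-1}\,dw.$$
Moreover, $(F(T_n)-\mu n)/\sqrt n$ converges in distribution to $\mathcal N(0,\sigma^2)$. Thus $(F(T_n)-\mu n)/\sqrt{\sigma^2n}$ has a standard normal limit whenever $\sigma\ne0$.
\end{theo}

\begin{rem}
For $d=2$, normality without (C2) is already contained in \cite{hj}, which also allows some unbounded tolls. A companion result for generalised plane-oriented recursive trees is stated separately in \cite{rw}; we do not consider that model.
\end{rem}

From now on we assume (C1). The letter $C$ denotes a constant that may change from one occurrence to the next. Like all $\Oh$-constants, it depends only on $d$ and $f$.

\section{Preliminaries}

Put $\theta=1/(d-1)$, so that $d\theta=1+\theta$. We admit the empty tree $T_0$, with $Y_0=1$ and $F(T_0)=0$. Every nonempty tree then has exactly $d$ branches. Set
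$$c_n=\frac{\theta^nY_n}{n!}=\frac{\theta(\theta+1)\cdots(\theta+n-1)}{n!},\qquad\text{so that}\qquad\sum_{n\ge0}c_nx^n=(1-x)^{-\theta}.$$

For $n\ge1$, let $I=(I_1,\dots,I_d)$ be the sizes of the branches $B_1,\dots,B_d$ of $T_n$; we suppress the dependence on $n$. A tree with given branch sizes is specified by distributing the labels $2,\dots,n$ among the branches and choosing an increasing tree for each. Hence, given $I$, the branches are independent and uniformly distributed, and for $n_1+\dots+n_d=n-1$,
\begin{equation}\label{eq:split}
\Prob\big(I=(n_1,\dots,n_d)\big)=\frac{(n-1)!}{Y_n}\prod_{j=1}^d\frac{Y_{n_j}}{n_j!}=\frac{\theta}{nc_n}\prod_{j=1}^dc_{n_j}.
\end{equation}
Since all coefficients of $(1-x)^{-(d-1)\theta}=(1-x)^{-1}$ equal $1$, summing over the other sizes gives $\Prob(I_j=k)=\theta c_k/(nc_n)$ for $0\le k<n$. So for every sequence $(u_k)$,
\begin{equation}\label{eq:marginal}
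nc_n\sum_{j=1}^d\E u_{I_j}=(1+\theta)\sum_{k=0}^{n-1}c_ku_k.
\end{equation}

The next lemma is the $d$-ary version of the solution to the quicksort recurrence, and it is equivalent to the exact formula for the mean in \cite[Section~4]{rw}. It involves the weights
$$\pi_k=\frac{1+\theta}{(k+\theta)(k+1+\theta)}=\Oh(k^{-2})\qquad(k\ge1).$$

\begin{lemma}\label{lem:rec}
If $u_n=\sum_{j=1}^d\E u_{I_j}+b_n$ for all $n\ge1$, then
\begin{equation}\label{eq:solution}
u_n=(n+\theta)\Big(\frac{u_0}{\theta}+\sum_{k=1}^{n-1}\pi_kb_k\Big)+b_n\qquad(n\ge1).
\end{equation}
If $b_n$ is $o(1)$, $\Oh(1)$ or $\Oh(\sqrt n)$, then the same estimate holds for $u_n-\lambda(n+\theta)$, where $\lambda=u_0/\theta+\sum_{k\ge1}\pi_kb_k$.
\end{lemma}

\begin{proof}
Let $y_n=u_n-b_n$, so that the left side of \eqref{eq:marginal} is $nc_ny_n$. Subtract \eqref{eq:marginal} for $n$ from \eqref{eq:marginal} for $n+1$, and use $(n+1)c_{n+1}=(n+\theta)c_n$. This gives $(n+\theta)y_{n+1}-ny_n=(1+\theta)(y_n+b_n)$, that is,
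$$\frac{y_{n+1}}{n+1+\theta}=\frac{y_n}{n+\theta}+\pi_nb_n.$$
Since $y_1/(1+\theta)=du_0/(1+\theta)=u_0/\theta$, we obtain \eqref{eq:solution}. The estimates follow from
\[u_n-\lambda(n+\theta)=b_n-(n+\theta)\sum_{k\ge n}\pi_kb_k.\qedhere\]
\end{proof}

The product formula for $Y_k$ and the beta integral give two further expressions for the weights. They serve only to identify the constants:
\begin{equation}\label{eq:weights}
\pi_k=\frac{(d-1)Y_k}{\prod_{j=1}^k((d-1)j+d)}=\frac{kc_k}{\theta}\int_0^1x^{k-1}(1-x)^{d\theta}\,dx.
\end{equation}

\section{Mean and variance}\label{sec:mv}

\subsection{The mean}

By \eqref{eq:additive}, Lemma~\ref{lem:rec} applies to $u_n=\E F(T_n)$ with $b_n=\E f(T_n)$ and $u_0=0$. Its constant $\lambda$ is $\mu=\sum_k\pi_k\E f(T_k)$, which equals \eqref{eq:mu} by \eqref{eq:weights}. Therefore
$$a_n:=\E F(T_n)-\mu(n+\theta)$$
is bounded, and it tends to $0$ if $\E f(T_n)$ does. This proves the assertions about the mean.

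\subsection{The variance}

Let $G(T)=F(T)-\mu(|T|+\theta)$, also for the empty tree, so that $\E G(T_n)=a_n$. Because $\sum_j(I_j+\theta)=n+\theta$, we still have
\begin{equation}\label{eq:G}
G(T_n)-f(T_n)=\sum_{j=1}^dG(B_j).
\end{equation}
Square this identity and take expectations, using the conditional independence of the branches. For $s_n=\E (G(T_n)^2)$ we get $s_0=\mu^2\theta^2$ and $s_n=\sum_j\E s_{I_j}+r_n$, where
\begin{equation}\label{eq:r}
r_n=\E\big(2f(T_n)G(T_n)-f(T_n)^2\big)+d(d-1)\,\E(a_{I_1}a_{I_2}).
\end{equation}
As $f$ and $(a_n)$ are bounded, the Cauchy--Schwarz inequality gives $|r_n|\le C(1+\sqrt{s_n})$.

Let $M_n=\max_{1\le k\le n}s_k/k$, so that $|r_k|\le C(1+\sqrt{M_n})\sqrt k$ for $1\le k\le n$. Since $\sum_k\pi_k\sqrt k<\infty$, formula \eqref{eq:solution} for $s_1,\dots,s_n$ shows that
$$M_n\le C(1+\sqrt{M_n}).$$
Hence $(M_n)$ is bounded, that is, $s_n=\Oh(n)$, and consequently $r_n=\Oh(\sqrt n)$. The second part of Lemma~\ref{lem:rec} now yields
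\begin{equation}\label{eq:var}
v_n:=\Var F(T_n)=s_n-a_n^2=\sigma^2n+\Oh(\sqrt n),\qquad\text{where}\quad\sigma^2=\theta\mu^2+\sum_{n\ge1}\pi_nr_n.
\end{equation}

\subsection{The value of $\sigma^2$}

We check that this constant equals \eqref{eq:sigma}; the limit law does not depend on this calculation. Substitute $G(T_n)=(F(T_n)-\mu n)-\mu\theta$ in \eqref{eq:r} and use $\sum_n\pi_n\E f(T_n)=\mu$. Then
\begin{equation}\label{eq:sigma2}
\sigma^2=-\theta\mu^2-\sum_{n\ge1}\pi_n\E\big(f(T_n)^2-2f(T_n)(F(T_n)-\mu n)\big)+d(d-1)\sum_{n\ge1}\pi_n\E(a_{I_1}a_{I_2}).
\end{equation}
By \eqref{eq:weights}, the first two terms form the first line of \eqref{eq:sigma}. The series there converges absolutely, because $\E|F(T_n)-\mu n|=\Oh(\sqrt n)$.

For the last term, let $A(x)=\sum_{n\ge0}c_na_nx^n$. On $[0,1)$ this series is dominated termwise by that of $C(1-x)^{-\theta}$. By \eqref{eq:split},
$$\frac{nc_n}{\theta}\,\E(a_{I_1}a_{I_2})=[x^{n-1}]\,A(x)^2(1-x)^{-(d-2)\theta}.$$
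The integral in \eqref{eq:weights} and dominated convergence therefore give
\begin{equation}\label{eq:cross}
\sum_{n\ge1}\pi_n\E(a_{I_1}a_{I_2})=\int_0^1\big((1-x)^\theta A(x)\big)^2\,dx.
\end{equation}
Taking expectations in \eqref{eq:G} shows that $a_n=\sum_j\E a_{I_j}+\E f(T_n)$. Multiply by $nc_nx^{n-1}$, sum over $n\ge1$ and use \eqref{eq:marginal}:
$$A'(x)-\frac{1+\theta}{1-x}A(x)=\sum_T\frac{\theta^{|T|}f(T)}{(|T|-1)!}\,x^{|T|-1}.$$
After multiplication by $(1-x)^{1+\theta}$, the left side is the derivative of $(1-x)^{1+\theta}A(x)$, a function that tends to $0$ as $x\to1$. Integrating from $x$ to $1$ and dividing by $1-x$, we find
\begin{equation}\label{eq:A}
(1-x)^\theta A(x)=-\sum_T\frac{\theta^{|T|}f(T)}{(|T|-1)!}\,\phi_{|T|}(x).
\end{equation}
The absolute values of these terms sum to at most $\sup|f|\cdot\sum_nnc_n\phi_n(x)=\theta\sup|f|$, since $\sum_nnc_nw^{n-1}=\theta(1-w)^{-1-\theta}$. This justifies the termwise integration just performed. It also allows us to insert \eqref{eq:A} in \eqref{eq:cross} and expand the square. The last term of \eqref{eq:sigma2} then becomes the second line of \eqref{eq:sigma}.

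\section{The central limit theorem}\label{sec:clt}

Let $X(T)=G(T)-a_{|T|}$, and write $X_n=X(T_n)=F(T_n)-\E F(T_n)$.

\begin{lemma}\label{lem:cf}
For all $n\ge1$ and all real $t$,
$$\big|\E e^{itX_n}-e^{-t^2v_n/2}\big|\le C|t|^3\,n\log(n+1).$$
\end{lemma}

\begin{proof}
Fix $t$ and call the left side $\delta_n$. Note that $\delta_0=0$. For real $x$ and $y\ge0$, define
$$h(x)=e^{itx}-itx+\frac{t^2x^2}2,\qquad g(y)=e^{-t^2y/2}+\frac{t^2y}2.$$
For a centred random variable $W$ with finite variance, the added terms cancel:
\begin{equation}\label{eq:cancel}
\E h(W)-g(\Var W)=\E e^{itW}-e^{-t^2\Var(W)/2}.
\end{equation}
Their purpose is to make the derivatives small. From $|e^{iz}-1-iz|\le z^2/2$ for real $z$, and $1-e^{-z}\le\min(1,z)\le\sqrt z$ for $z\ge0$, we get
\begin{equation}\label{eq:deriv}
|h'(x)|\le|t|^3x^2,\qquad|g'(y)|\le|t|^3\sqrt y.
\end{equation}

Now let $n\ge1$, and put $S=\sum_jX(B_j)$ and $V=\sum_jv_{I_j}$. By \eqref{eq:cancel} and the triangle inequality,
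$$\delta_n=|\E h(X_n)-g(v_n)|\le\E|h(X_n)-h(S)|+\E\big|\E(h(S)\mid I)-g(V)\big|+\E|g(V)-g(v_n)|.$$
We bound the three terms in turn.
\begin{itemize}
\item By \eqref{eq:G}, the difference $X_n-S=f(T_n)+\sum_ja_{I_j}-a_n$ is bounded. By \eqref{eq:deriv} and \eqref{eq:var}, the first term is at most $C|t|^3\,\E(X_n^2+1)\le C|t|^3n$.
\item Given $I$, the variable $S$ is a sum of independent copies of $X_{I_1},\dots,X_{I_d}$, so it is centred with variance $V$. By \eqref{eq:cancel}, on the event $I=(n_1,\dots,n_d)$,
$$\big|\E(h(S)\mid I)-g(V)\big|=\Big|\prod_j\E e^{itX_{n_j}}-\prod_je^{-t^2v_{n_j}/2}\Big|\le\sum_j\delta_{n_j},$$
because all factors have modulus at most $1$. So the second term is at most $\sum_j\E\delta_{I_j}$.
\item By \eqref{eq:var} and $\sum_jI_j=n-1$, both $V$ and $v_n$ equal $\sigma^2n+\Oh(\sqrt n)$, uniformly in $I$. By \eqref{eq:deriv}, the third term is at most $C|t|^3\sqrt n\cdot\sqrt n$.
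\end{itemize}
Thus $b_n:=\delta_n-\sum_j\E\delta_{I_j}\le C|t|^3n$. Since the weights in \eqref{eq:solution} are positive,
\[\delta_n\le C|t|^3\Big((n+\theta)\sum_{k=1}^{n-1}k\pi_k+n\Big)\le C|t|^3\,n\log(n+1).\qedhere\]
\end{proof}

Replace $t$ by $t/\sqrt n$ in Lemma~\ref{lem:cf}. The bound becomes $C|t|^3\log(n+1)/\sqrt n$, and $v_n/n\to\sigma^2$, so
$$\E e^{itX_n/\sqrt n}\longrightarrow e^{-\sigma^2t^2/2}\qquad\text{for every real }t.$$
By L\'evy's continuity theorem, $X_n/\sqrt n$ converges in distribution to $\mathcal N(0,\sigma^2)$. Since $F(T_n)-\mu n=X_n+\Oh(1)$, the proof of Theorem~\ref{thm:main} is complete. \qed

\section{Some applications}

We revisit three examples from \cite{rw}. For the limit law, only boundedness has to be checked.

\subsection{Leaves}

Here $f$ is the indicator function of the one-vertex tree, so each series in Theorem~\ref{thm:main} has a single term. With $\phi_1(x)=(1-x)^{1+\theta}/(2+\theta)$, we obtain
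$$\mu=\frac{d-1}{2d-1},\qquad\sigma^2=\frac{d(d-1)^2}{(2d-1)^2(3d-1)}.$$
For $d=2$, these are the familiar values $1/3$ and $2/45$.

\subsection{Subtrees containing the root}

Let $N(T)$ be the number of subtrees that contain the root, with $N(T_0)=0$. For nonempty $T$ we have $N(T)=\prod_j(1+N(B_j))$. Hence $\log(1+N(T))$ is additive, with toll function $\log(1+1/N(T))\in[0,\log2]$, and Theorem~\ref{thm:main} applies.

\subsection{Automorphisms}

Let $F(T)$ be the logarithm of the number of automorphisms of the rooted tree underlying $T$. Its toll function is $\log\prod_l m_l!$, where the $m_l$ are the multiplicities of the isomorphism types among the nonempty branches. This lies in $[0,\log d!]$, so $(F(T_n)-\mu n)/\sqrt n$ converges to $\mathcal N(0,\sigma^2)$. The estimate for the probability that two branches are isomorphic, used in \cite{rw} to verify (C2), is no longer needed for this conclusion.

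\begin{thebibliography}{99}

\bibitem{devroye}
L.~Devroye.
Limit laws for sums of functions of subtrees of random binary search trees.
\emph{SIAM J. Comput.}, 32:152--171, 2002.

\bibitem{fk}
J.~A. Fill and N.~Kapur.
Transfer theorems and asymptotic distributional results for $m$-ary search trees.
\emph{Random Structures Algorithms}, 26:359--391, 2005.

\bibitem{fuchs}
M.~Fuchs.
Limit theorems for subtree size profiles of increasing trees.
\emph{Combin. Probab. Comput.}, 21:412--441, 2012.

\bibitem{hij}
C.~Holmgren, J.~Ischebeck and S.~Janson.
Fringe subtrees of split trees and fractional split trees.
arXiv:2603.21780, 2026.

\bibitem{hj}
C.~Holmgren and S.~Janson.
Limit laws for functions of fringe trees for binary search trees and random recursive trees.
\emph{Electron. J. Probab.}, 20, no.~4, 2015. arXiv:1406.6883.

\bibitem{hn}
H.-K. Hwang and R.~Neininger.
Phase change of limit laws in the quicksort recurrence under varying toll functions.
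\emph{SIAM J. Comput.}, 31:1687--1722, 2002.

\bibitem{neininger}
R.~Neininger.
Refined Quicksort asymptotics.
\emph{Random Structures Algorithms}, 46:346--361, 2015. Numbering as in arXiv:1207.4556.

\bibitem{nr}
R.~Neininger and L.~R\"uschendorf.
A general limit theorem for recursive algorithms and combinatorial structures.
\emph{Ann. Appl. Probab.}, 14:378--418, 2004.

\bibitem{ns}
R.~Neininger and J.~Straub.
On the contraction method with reduced independence assumptions.
In \emph{AofA 2022}, LIPIcs 225, pages 14:1--14:13, 2022.

\bibitem{pittel}
B.~Pittel.
Normal convergence problem? Two moments and a recurrence may be the clues.
\emph{Ann. Appl. Probab.}, 9:1260--1302, 1999.

\bibitem{rw}
D.~Ralaivaosaona and S.~Wagner.
Additive functionals of $d$-ary increasing trees.
arXiv:1605.03918, 2016.

\bibitem{rw-full}
D.~Ralaivaosaona and S.~Wagner.
A central limit theorem for additive functionals of increasing trees.
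\emph{Combin. Probab. Comput.}, 28:618--637, 2019.

\end{thebibliography}
\end{document}
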